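\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=0.94in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
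\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dds}{\frac{{\rm d}}{{\rm d}s}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\var}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Optimal rates for zero-range processes]{Optimal rates in the hydrodynamic limit of zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how close the symmetric attractive zero-range process stays to local equilibrium in the diffusive scaling. In every dimension $d\neq4$, and uniformly in time, the error is $O(N^{-\min(d/2,2)})$ in Monge-Kantorovich distance and $O(N^{-\min(d,4)})$ in relative entropy per site. Both orders are attained for every nonlinear jump rate and every non-constant profile. For $d=4$ our upper and lower bounds differ by a factor $\ln N$. The proof interpolates between the process and an auxiliary one that almost preserves local equilibrium, and controls the interpolation by a Bochner inequality that holds out of equilibrium.
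\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the diffusive scaling, the law of a zero-range process (ZRP) on a torus with $N^d$ sites is close to a product measure whose profile solves a nonlinear heat equation. We identify the order of the error in every dimension but four, where a logarithm is left undetermined. The argument is first isolated in abstract form, and its assumptions are then verified for the ZRP.

\subsection{State of the art}

The qualitative theory rests on the entropy method~\cite{GPV} and the relative entropy method~\cite{Yau}; see~\cite{KL} for the ZRP. Rates for one-dimensional Ginzburg-Landau models are found in~\cite{CY,DMOW}. For lattice gases the benchmark is the estimate of Jara and Menezes~\cite{JM} for weakly asymmetric exclusion: the relative entropy with respect to local equilibrium, not divided by the volume, is $O(1)$, $O(\ln N)$ and $O(N^{d-2})$ for $d=1$, $d=2$ and $d\ge3$. When the diffusion is nonlinear the bounds known to us are weaker. For gradient exclusion processes, Landim and Sethuraman~\cite{LS} obtain $O(N^{1/3+0})$, $O(N^{4/5})$ and $o(N^{3/2})$ for $d=1,2,3$. A small power of $N$ is gained in all dimensions in~\cite{EFHPS} for the ZRP with reaction, and in~\cite{FGW} for non-gradient exclusion.

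The closest work is that of Marahrens, Menegaki and Mouhot~\cite{MMM}. We adopt their distances and their assumptions on the jump rate and the profile. Their rates, which are uniform in time, compare with ours as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}\small
\begin{tabular}{l|ccccc}
 & $d=1$ & $d=2$ & $d=3$ & $d=4$ & $d\ge5$\\ \hline
\cite{MMM}, both quantities & $N^{-1/6+0}$ & $(\ln N)^{-1/8+0}$ & -- & -- & --\\
Theorem~\ref{thm:sym}, distance & $N^{-1/2}$ & $N^{-1}$ & $N^{-3/2}$ & $N^{-2}\ln N$ & $N^{-2}$\\
Theorem~\ref{thm:sym}, entropy per site & $N^{-1}$ & $N^{-2}$ & $N^{-3}$ & $N^{-4}\ln^2N$ & $N^{-4}$
\end{tabular}
\end{center}
Thus the total entropy stays bounded for $d\le3$, and for all $d\geq 2$ it is of smaller order than the bound of~\cite{JM}. Theorem~\ref{thm:low} shows that our rates are optimal for $d\neq4$. For centred jumps that need not be symmetric, Theorem~\ref{thm:cen} gives the orders of~\cite{JM}.

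Absorbing the consistency error into the Dirichlet form gains one derivative, and this leads to the orders of~\cite{JM}. The optimal rates require two derivatives. A Bochner inequality provides the second one, but only under the true law of the process, whereas Duhamel's formula involves the local equilibrium. We therefore switch on, gradually, slow long jumps that cancel the consistency error except at low frequencies. The derivative along this interpolation is an expectation under a true law.

Several ingredients are borrowed. The Lipschitz stability is that of~\cite{MMM}. Bochner identities for the ZRP at equilibrium are in~\cite{BCDP}, and our energy is dual to the $H^{-1}$ norm of~\cite{CY}. Varying an exponent to absorb an entropy goes back to Gross~\cite{Gross}, and the site-by-site coupling to Marton~\cite{Marton}. The appendix, needed only for $d\geq5$, combines a Neumann series in the manner of~\cite{CN} with a version of the localisation estimate of~\cite{JLQY}.

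\section{The general method}

\subsection{Set up and notation}

Let $\T_N^d=(\Z/N\Z)^d$ and $\sX_N=\N^{\T_N^d}$. We write $|\eta|=\sum_x\eta_x$, $e_x$ for a single particle at $x$, $\eta^{xy}=\eta-e_x+e_y$, and $D_x\Phi(\eta)=\Phi(\eta+e_x)-\Phi(\eta)$. The Lipschitz constant for the distance $N^{-d}\sum_x|\eta_x-\zeta_x|$ is $[\Phi]_{\Lip}=N^d\sup_{x,\eta}|D_x\Phi|$. Its dual $\|\cdot\|_{\Lip^*}$ is the Monge-Kantorovich distance. Integrals are written $\mu[G]$. For a probability $\nu$ and a measure $\mu$ of mass at most one, let $H(\nu|\mu)=\nu[\ln(\nu/\mu)]\geq0$ and $H^N=N^{-d}H$. Recall that
\begin{equation}\label{eq:ent}
\nu[G]\le H(\nu|\mu)+\ln\mu[e^G].
\end{equation}

The abstract result concerns a finite set $\Omega$, a time interval $I$ starting at $t_0$, and measures $(\vartheta_t)_{t\in I}$ on $\Omega$ of mass at most one with $\inf_{t,\eta}\vartheta_t(\eta)>0$. For each $t\in I$ we are given a class $\cK_t$ of piecewise continuous Markov generators $\cA=(\cA_s)_{s\in[t_0,t]}$, whose restrictions to $[t_0,t']$ belong to $\cK_{t'}$ for $t'<t$. Let $\mu_s^\cA$ be the evolution of $\vartheta_{t_0}$ under $\cA$, and $F_s^\cA=\mu_s^\cA/\vartheta_s$.

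Given $\cA$ and $\psi_t>0$, solve $(\partial_s+\cA_s)\psi_s=0$ backwards and define the \emph{tilted laws} $\nu_s=\psi_s\mu^\cA_s/\mu^\cA_t[\psi_t]$. They evolve under the generator $\cA^\psi$ with rates $\cA_s(\eta,\eta')\varrho$, where $\varrho=\psi_s(\eta')/\psi_s(\eta)$. Hence
\begin{equation}\label{eq:tilt}
\dds H(\nu_s|\mu^\cA_s)=\sum_{\eta\neq\eta'}\nu_s(\eta)\cA_s(\eta,\eta')(\varrho\ln\varrho-\varrho+1)\ge0 .
\end{equation}

\subsection{Abstract assumptions}

Let $\alpha\in(0,1/6]$ and $\sR\ge0$. We assume that for each $t\in I$ and $\cA\in\cK_t$ there is $\cB$, with $\cA+\theta\cB\in\cK_t$ for all $\theta\in[0,1]$, such that the following hold.

\medskip\noindent\textbf{(H1) Entropic consistency.} $\|F_t^{\cA+\cB}\|_{L^{3/2}(\vartheta_t)}\le e^{\sR}$.

\medskip\noindent\textbf{(H2) Response estimate.} For $\theta\in[0,1]$ and $\gamma\in[1,2]$, tilt the dynamics $\cA+\theta\cB$ by $\psi_t=(F_t^\cA)^{\alpha\gamma}$. Put $\cH=H(\nu_t|\mu_t^{\cA+\theta\cB})$ and $\bar H=\sup_{s\in[t_0,t]}H(\nu_s|\vartheta_s)$. Then
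\[
\Big|\int_{t_0}^t\nu_s\big[\cB_s\psi_s/\psi_s\big]\dd s\Big|\le\sR+\frac{\alpha}{12}(\cH+\bar H).
\]

\subsection{The abstract approach}

\begin{theorem}[The abstract result]\label{thm:abs}
Under {\bf (H1)--(H2)}, $\mu_t^\cA[(F_t^\cA)^\alpha]\le e^{2\sR}$ for all $t\in I$ and $\cA\in\cK_t$.
\end{theorem}

\begin{proof}
Let $\cM$ be the positive part of $\sup_{t,\cA}\ln\mu_t^\cA[(F_t^\cA)^\alpha]$, which is finite. Fix $t,\cA$ and set $\mathsf L(\theta,\gamma)=\ln\mu_t^{\cA+\theta\cB}[(F^\cA_t)^{\alpha\gamma}]$. Then $\gamma\partial_\gamma\mathsf L-\mathsf L=\cH$, and by Duhamel's formula $\partial_\theta\mathsf L$ is the integral in {\bf (H2)}. By~\eqref{eq:ent} and~\eqref{eq:tilt},
\[
H(\nu_s|\vartheta_s)=H(\nu_s|\mu_s^{\cA+\theta\cB})+\nu_s[\ln F_s^{\cA+\theta\cB}]\le\cH+\alpha^{-1}(\cH+\cM).
\]
So $|\partial_\theta\mathsf L|\le\sR+\cH/4+\cM/12$. Along $\gamma=1+\theta$ we get
\[
\frac{\rm d}{{\rm d}\theta}\frac{\mathsf L}{\gamma}=\frac{\partial_\theta\mathsf L}{\gamma}+\frac{\cH}{\gamma^2}\ge-\sR-\frac{\cM}{12}.
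\]
By H\"older's inequality, {\bf (H1)} and $6\alpha\le1$, we have $\mathsf L(1,2)\le\sR+\frac13\ln\vartheta_t[(F_t^\cA)^{6\alpha}]\le\sR$. Hence $\mathsf L(0,1)\le\frac32\sR+\cM/12$. Taking the supremum gives $\cM\le2\sR$.
\end{proof}

\section{The Zero-Range Process}

As in~\cite{MMM}, the jump rate satisfies, for some $a^*,c_g>0$, some integer $n_0\ge1$ and all $n$,
\[
g(0)=0<g(1),\qquad 0\le g(n+1)-g(n)\le a^*,\qquad g(n+n_0)-g(n)\ge c_g .
\]
In particular $g(n)\asymp n$. Let $p$ be a probability on $\Z^d\setminus\{0\}$ with mean zero and finite third moment, whose support generates $\Z^d$. The law $\mu_t^N$ evolves under
\[
\cL_N=N^2\hat\cL_N,\qquad \hat\cL_N\Phi(\eta)=\sum_{x\in\T_N^d}\sum_zp(z)g(\eta_x)\big[\Phi(\eta^{x,x+z})-\Phi(\eta)\big].
\]
Let $g(n)!=g(1)\cdots g(n)$ and let $\pi_\rho(n)\propto\sigma(\rho)^n/g(n)!$ be the one-site equilibrium with mean $\rho$. The function $\sigma$ is analytic with $\sigma'>0$, and $\pi_\rho$ has variance $\chi(\rho)=\sigma(\rho)/\sigma'(\rho)$. The local equilibrium with profile $f$ is $\vartheta^N_f=\bigotimes_x\pi_{f(x/N)}$. We fix a positive $f_0\in C^3(\T^d)$ and let $f_t$ solve
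\begin{equation}\label{eq:pde}
\partial_tf=\mathtt A:\nabla^2\sigma(f),\qquad \mathtt A=\tfrac12\textstyle\sum_zp(z)\,z\otimes z .
\end{equation}

\begin{theorem}[Hydrodynamic limit for the symmetric ZRP]\label{thm:sym}
Let $d\geq1$ and let $p$ be symmetric with finite range. Set
\[
\epsilon(N)=N^{-d/2}\ \ (d\le3),\qquad \epsilon(N)=N^{-2}\ln N\ \ (d=4),\qquad \epsilon(N)=N^{-2}\ \ (d\ge5).
\]
There is $C=C(d,g,p,f_0)$ such that, for all $N\ge2$ and all $\mu_0^N$ with finite first moment,
\begin{align}
\sup_{t\ge0}\|\mu_t^N-\vartheta^N_{f_t}\|_{\Lip^*}&\le\|\mu_0^N-\vartheta^N_{f_0}\|_{\Lip^*}+C\epsilon(N),\label{eq:mainW}\\
\sup_{t\ge0}H^N(\mu_t^N|\vartheta^N_{f_t})&\le CH^N(\mu_0^N|\vartheta^N_{f_0})+C\epsilon(N)^2.\label{eq:mainH}
\end{align}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:low}
Assume in addition that $g$ is not linear, $f_0$ is not constant and $\mu_0^N=\vartheta_{f_0}^N$. For each $T>0$ there is $c>0$ such that, for all large $N$,
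\[
\sup_{t\le T}\|\mu_t^N-\vartheta^N_{f_t}\|_{\Lip^*}\ge cN^{-\min(d/2,2)},\qquad
\sup_{t\le T}H^N(\mu_t^N|\vartheta^N_{f_t})\ge\begin{cases}cN^{-\min(d,4)},&d\ne4,\\ cN^{-4}\ln N,&d=4.\end{cases}
\]
\end{theorem}

\begin{theorem}[Centred jumps]\label{thm:cen}
Without symmetry or finite range, \eqref{eq:mainW} and~\eqref{eq:mainH} hold with $\epsilon(N)$ equal to $N^{-1/2}$, $N^{-1}\sqrt{\ln N}$ and $N^{-1}$ for $d=1$, $d=2$ and $d\ge3$ respectively.
\end{theorem}

For $d=4$ we expect the lower bound on the entropy to be the true order, but we have not proved this.

\begin{remark}
The entropy bound of~\cite{MMM} is stated with the factor $1$ in front of the initial entropy. For arbitrary initial laws a larger factor is needed. Take $\mu_0^N=\vartheta^N_{\tilde f_0}$ with $\sigma(\tilde f_0)=e^\delta\sigma(f_0)$. By Theorem~\ref{thm:sym} applied to $\tilde f_0$, $H^N(\mu_t^N|\vartheta^N_{f_t})$ converges to $\int_{\T^d}H(\pi_{\tilde f_t}|\pi_{f_t})$. The derivative of this integral at $t=0$ is
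\[
-\int\frac{\tilde f_0-f_0}{\chi(f_0)}\,\mathtt A:\nabla^2\sigma(f_0)=\frac{\delta^2}2\int(\chi''\sigma')(f_0)\,\mathtt A\nabla f_0\cdot\nabla f_0+O(\delta^3).
\]
As $\chi''(0)=4g(1)/g(2)-2$, it is positive if $g(2)<2g(1)$, $f_0$ is small and non-constant, and $\delta>0$ is small.
\end{remark}

From now on $C,c>0$ depend only on $d,g,p,f_0$ unless stated otherwise, and $\vartheta_s=\vartheta^N_{f_s}$. A \emph{field} is a family $v=(v_x(\eta))_x$, for instance $a_x=g(\eta_x+1)-g(\eta_x)$. Generators act on $\eta$, matrices act on $x$, and products are taken site by site. The scalar product $\la\cdot,\cdot\ra$ and the norm $\|\cdot\|$ are those of $\ell^2(\T_N^d)$, not normalised. The Schatten norms of a matrix are written $|\sT|_1,|\sT|_2,|\sT|_4,|\sT|_\infty$. Put
\[
(\hat\Delta v)_x=\sum_zp(z)(v_{x+z}-v_x),\qquad\Delta=N^2\hat\Delta,\qquad\|\nabla v\|^2=-\la v,\Delta v\ra .
\]
The symmetric part $|\Delta|$ of $-\Delta$ has eigenvalues $\asymp|\xi|^2$, where $\xi\in\Z^d\cap(-N/2,N/2]^d$. Its negative powers are taken to vanish on constants. Finally $S_\iota=\sum_\xi(1+|\xi|^2)^{-\iota}$, which is of order $1$, $\ln N$ or $N^{d-2\iota}$ according as $d<2\iota$, $d=2\iota$ or $d>2\iota$.

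\section{Stability properties}

\subsection{Macroscopic stability}

The classical theory of uniformly parabolic equations~\cite[Chapters IV--V]{LSU} applies to~\eqref{eq:pde}. The solution is global, stays in $[\min f_0,\max f_0]$, and is bounded in the parabolic H\"older space of order $2+\frac12$. In particular $f$ and $\partial_tf$ are uniformly H\"older, with exponent $\frac12$ in space and $\frac14$ in time. Rescaled interior Schauder estimates and the exponential relaxation to a constant give $\|\partial_tf_t\|_\infty\le Ce^{-ct}$ and $\|\nabla^3\sigma(f_t)\|_{C^1}\le Ct^{-3/4}e^{-ct}$. Set
\[
f_{s,x}=f_s(x/N),\qquad\varphi_{s,x}=\sigma(f_{s,x})\in[\varphi_-,\varphi_+],\qquad b=\partial_sf,\qquad r=\Delta^*\varphi-b,
\]
where $\varphi_\pm$ are the extrema of $\sigma(f_0)$. We often omit the time. By Taylor's formula,
\begin{equation}\label{eq:r}
|r_{s,x}|\le C\min\{N^{-1/2},\,N^{-\iota}s^{-3/4}e^{-cs}\}
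\end{equation}
with $\iota=1$ in general, and with $\iota=2$ in the setting of Theorem~\ref{thm:sym}.

\subsection{The auxiliary processes}\label{sec:aux}

The \emph{intensity} of a measure $\nu$ is the field $\lambda^\nu_x(\eta)=g(\eta_x+1)\nu(\eta+e_x)/\nu(\eta)$. It satisfies
\begin{equation}\label{eq:ibp}
\nu[g(\eta_x)G(\eta-e_x)]=\nu[\lambda_x^\nu G].
\end{equation}
The intensity of $\vartheta_s$ is $\varphi_s$. Define
\[
h_\rho(n)=\frac1{\chi(\rho)}\sum_{i\ge1}\frac{(n+i-\rho)\sigma(\rho)^i}{g(n+1)\cdots g(n+i)} .
\]
Since $g(n)\geq cn$, both $h_\rho$ and $\partial_\rho h_\rho$ are bounded, uniformly in $n$ and in $\rho\in[\min f_0,\max f_0]$. Moreover
\begin{equation}\label{eq:h}
\frac{g(n)}{\sigma(\rho)}h_\rho(n-1)=h_\rho(n)+\frac{n-\rho}{\chi(\rho)},\qquad\text{so that}\qquad\pi_\rho[(n-\rho)G]=\chi(\rho)\pi_\rho[h_\rho DG].
\end{equation}
In particular $\pi_\rho[h_\rho]=1$, so $j_x=b_x(1-h_{f_x}(\eta_x))$ is centred under $\vartheta_s$. Choose $\beta_s=Ce^{-cs}$ with $|j_x|\le\beta_s$ and $|r_x|\le N^{-\iota}s^{-3/4}\beta_s$, and put
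\[
\kappa_x(n)=\frac{\beta_s+j_x(n)}{\varphi_x}\ge0,\qquad\tilde g_x(n)=g(n)\kappa_x(n-1),\qquad\tilde a_x=\tilde g_x(\eta_x+1)-\tilde g_x(\eta_x).
\]
Then $\vartheta_s[\tilde g_x]=\beta_s$, and $|\tilde a_x|\le C\beta_s$ by~\eqref{eq:h}. For a symmetric kernel $k\ge0$ on $\T_N^d$ with mass $|k|$, let
\[
\cA^k=\cL_N+\cG^k,\qquad\cG^k\Phi(\eta)=\sum_{x,y}k(y-x)\tilde g_x(\eta_x)\big[\Phi(\eta^{xy})-\Phi(\eta)\big].
\]
By~\eqref{eq:ibp} and~\eqref{eq:h}, the quantities $\vartheta_s[\cL_N\Phi]$, $\vartheta_s[\cG^k\Phi]$ and $\partial_s\vartheta_s[\Phi]$ are of the form $\vartheta_s[\la v,D\Phi\ra]$ with $v=\Delta^*\varphi$, $v=k*j-|k|j$ and $v=b-j$ respectively. So for $\Phi$ of polynomial growth,
\begin{equation}\label{eq:cons}
\vartheta_s[\cA^k\Phi]-\partial_s\vartheta_s[\Phi]=\vartheta_s\big[\la(1-|k|)j+k*j+r,\,D\Phi\ra\big].
\end{equation}

We use an integer $M$ and small numbers $\ell_0\le\frac14$ and $\delta_0$, all independent of $N$ and chosen in this order. The integer $M$ depends only on $d,g,p,f_0$ and is fixed in Section~\ref{sec:proofs}. Let
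\[
\Omega=\{|\eta|\le MN^d\},\qquad\Omega_i=\{|\eta|\le MN^d-i\},\qquad\nu^i=1_{\Omega_i}\nu .
\]
Given a final time $t$, put $\varpi_s=\min(t-s,1)$ and $\ell_s=\ell_0\varpi_s^{1/(4d)}$. Cut $[0,\infty)$ into finitely many intervals $I$, independent of $N$, each of which satisfies, with $t_0$ its left endpoint,
\begin{equation}\label{eq:window}
\sup_{t\in I}\int_{t_0}^t\beta_s(\ell_s^{-d}+s^{-3/4})\dd s\le\delta_0 .
\end{equation}
This is possible because $\beta$ decays exponentially. We work on one such interval, with all measures restricted to $\Omega$. The class $\cK_t$ consists of the generators $\cA^k$ for which $k_s$ is piecewise constant in $s$, has constant mass $|k|\le1$, and satisfies $k_s\le|k|(N\ell_s)^{-d}$. It is stable under restriction. To $\cA^k$ we attach
\[
\cB=(1-|k|)\cG^{k^*},\qquad k^*_s\text{ the uniform probability on }\{|z|_\infty\le N\ell_s\}.
\]
Then $\cA^k+\theta\cB\in\cK_t$, and the kernel of $\cA^k+\cB$ has mass one.

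\subsection{Microscopic stability in supremum norm}

Write $\Phi^x(\eta)=\Phi(\eta+e_x)$, and view $\Phi^\bullet$ as a field. Adding a particle at $x$ changes only the rates out of $x$, so
\begin{equation}\label{eq:comm}
(\cA^k\Phi)^x=\cA^k\Phi^x+a_x(\Delta\Phi^\bullet)_x+\tilde a_x(k*\Phi^\bullet-|k|\Phi^\bullet)_x .
\end{equation}
Let $\eta^t$ be the ZRP and let $X_t$ jump from $x$ to $x+z$ at rate $N^2p(z)a_x(\eta^t)$. For $k=0$, \eqref{eq:comm} gives
\begin{equation}\label{eq:walk}
D_xe^{t\cL_N}\Phi(\eta)=\mathbb E_{\eta,x}\big[D_{X_t}\Phi(\eta^t)\big].
\end{equation}
In particular the dynamics contracts $\|\cdot\|_{\Lip^*}$, as shown in~\cite{MMM}.

Now let $\cA=\cA^k\in\cK_t$. Write $\mu^\cA_s=m_s\mathfrak m$ with $\mathfrak m(\eta)=\prod_x1/g(\eta_x)!$, so that its intensity is $\lambda_x=m^x/m$ on $\Omega_1$. The adjoint $\cL_N^*$ in $L^2(\mathfrak m)$ is the ZRP generator with jump law $p(-\cdot)$, and
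\[
\cA^*m=\cL_N^*m+\sum_{y\ne y'}k(y-y')\big[g(\eta_y)\kappa_{y'}(\eta_{y'})m(\eta^{yy'})-\tilde g_y(\eta_y)m(\eta)\big].
\]
The operator $\cA^mG=m^{-1}(\cA^*(mG)-G\cA^*m)$ is a Markov generator that conserves $|\eta|$. From $\partial_sm=\cA^*m$ we obtain, on $\Omega_1$,
\begin{gather}
(\partial_s-\cA^m)\lambda=a\Delta^*\lambda+\mathsf e,\label{eq:fwd}\\
\mathsf e_x=\sum_{y\neq x}k(y-x)\Big[a_x\kappa_y\lambda_y+g(\eta_y)(D_x\kappa_x)\frac{m(\eta+2e_x-e_y)}{m(\eta)}-\tilde a_x\lambda_x\Big].\nonumber
\end{gather}
For a tilt $\psi$ of $\cA$, \eqref{eq:comm} shows that $u_x=\psi^x/\psi$ solves, on $\Omega_1$,
\begin{equation}\label{eq:bwd}
-(\partial_s+\cA^\psi)u=a\Delta u+\tilde a\,(k*u-|k|u).
\end{equation}
Since $\nu_s\propto m_s\psi_s\mathfrak m$, any time-dependent functions $G,G'$ on $\Omega_1$ satisfy
\begin{equation}\label{eq:dual}
\dds\nu_s^1[GG']=\nu_s^1\big[G'(\partial_s-\cA^m)G+G(\partial_s+\cA^\psi)G'\big].
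\end{equation}

\begin{lemma}\label{lem:sup}
If $\delta_0$ is small, then $\varphi_-/2\le\lambda\le2\varphi_+$ and $|\mathsf e_x|\le C\beta_s\ell_s^{-d}$ on $\Omega_1$. If $k=0$, then $\varphi_-\le\lambda\le\varphi_+$ whatever the value of $M$. There is $\alpha\in(0,1/6]$, depending only on $\varphi_\pm$, such that $|u_x-1|\le\frac12$ for all the tilts in {\bf (H2)}.
\end{lemma}

\begin{proof}
Initially $\lambda=\varphi_{t_0}$. The ratio in $\mathsf e_x$ equals $\lambda_x(\eta^{yx})(\lambda_x/\lambda_y)(\eta-e_y)$, and $\sum_yk(y-x)g(\eta_y)\le CM\ell_s^{-d}$ on $\Omega$. So the bound on $\mathsf e$ holds as long as the bound on $\lambda$ does. By the maximum principle for~\eqref{eq:fwd} and by~\eqref{eq:window}, $\lambda$ stays within $C\delta_0$ of $[\varphi_-,\varphi_+]$ up to that time, which closes the argument. If $k=0$, then $\mathsf e=0$.

In {\bf (H2)} the final value of $u$ is an $\alpha\gamma$-th power of a ratio $\lambda/\varphi$. It is within $\frac14$ of $1$ for small $\alpha$. The maximum principle for~\eqref{eq:bwd} and Gr\"onwall's lemma then give $|u_x-1|\le\frac14e^{C\delta_0}$.
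\end{proof}

Thus the intensity $\lambda u$ of $\nu_s$ is bounded above and below on $\Omega_1$, and~\eqref{eq:ibp} yields
\begin{equation}\label{eq:reg}
\nu_s[g(\eta_x)G(\eta-e_x)]\asymp\nu_s^1[G]\qquad\text{for }G\ge0 .
\end{equation}

\subsection{Microscopic stability in energy}

Here $p$ is as in Theorem~\ref{thm:sym} and $N$ is large. For a field $v$ let
\[
\Gamma(v)=N^2\sum_{y,z}p(z)g(\eta_y)\big\|\nabla\big(v(\eta^{y,y+z})-v(\eta)\big)\big\|^2 .
\]
The next lemma compensates for the possible vanishing of $a$.

\begin{lemma}\label{lem:coer}
Let $\nu$ be a measure with $g(\eta_x)\nu(\eta)\le Cg(\eta_y+1)\nu(\eta^{xy})$ for all $x\ne y$ and $\eta_x\geq1$. Then $\nu[\|\Delta v\|^2]\le C\nu[\la a\Delta v,\Delta v\ra+\Gamma(v)]$ for every field $v$.
\end{lemma}

\begin{proof}
Let $a_*=\min(g(1),c_g/n_0)$. The inequality $g(n+1)-g(n)\ge a_*$ holds for $n=0$, and for one among any $n_0$ consecutive values of $n$. Fix $z$ with $p(z)>0$. Given $x$ and $\eta$, put $y=x+z$. Move particles one at a time until $a_x\ge a_*$, from $y$ to $x$ if initially $\eta_y\ge\max(\eta_x,n_0)$, and from $x$ to $y$ otherwise. This takes fewer than $n_0$ moves.

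At each move the target holds at most $3n_0$ more particles than the departure site. Hence $\nu(\eta)\le C\nu(\eta')$ for every $\eta'$ on the path. For fixed $x$, each $\eta'$ lies on at most $2n_0$ paths. Now $|(\Delta v)_x(\eta)|^2$ is at most $C$ times the sum of $a_x|(\Delta v)_x|^2$ at the end of the path and of the squared increments of $(\Delta v)_x$ along it. We bound these increments by $|(\Delta v')_x|^2\le2N^2\|\nabla v'\|^2$, use $g\geq g(1)$ at the departure site, and sum over $\eta$ and $x$.
\end{proof}

\begin{lemma}[Bochner inequality]\label{lem:energy}
For the tilts in {\bf (H2)}, put $\cI_s=\nu_s^1[\|\nabla u\|^2]$ and $\cD_s=\nu_s^1[\|\Delta u\|^2+\Gamma(u)]$. Then
\[
\int_{t_0}^t(\cI_s+\varpi_s\cD_s)\dd s\le C\cH,\qquad\sup_s\nu_s^1[\|\nabla\lambda\|^2]\le C\ell_0^{-2d}N^d .
\]
\end{lemma}

\begin{proof}
For a jump from $x$ to $y$, the ratio $\varrho$ in~\eqref{eq:tilt} is $(u_y/u_x)(\eta-e_x)\in[\frac13,3]$. So~\eqref{eq:tilt} and~\eqref{eq:reg} give $\int\cI_s\dd s\le C\cH$. By~\eqref{eq:bwd},
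\[
(\partial_s+\cA^\psi)\|\nabla u\|^2\ge\tfrac13\Gamma(u)+2\la\Delta u,\,a\Delta u+\tilde a(k*u-|k|u)\ra .
\]
Poincar\'e's inequality gives $\|k*u-|k|u\|\le C\|\nabla u\|$. With~\eqref{eq:dual} and Lemma~\ref{lem:coer} for $\nu_s^1$, we get $\cI_s'\ge c\cD_s-C\cI_s$. Multiplying by $\varpi_s$ and integrating by parts proves the first claim. In the same way, \eqref{eq:fwd} gives
\[
\dds\nu^1_s[\|\nabla\lambda\|^2]\le-\nu_s^1\big[c\Gamma(\lambda)+2\la\Delta\lambda,a\Delta\lambda+\mathsf e\ra\big]\le C\nu_s^1[\|\mathsf e\|^2]\le C\ell_0^{-2d}N^d\beta_s^2\varpi_s^{-1/2}.
\]
The second claim follows, as $\|\nabla\varphi_{t_0}\|^2\le CN^d$.
\end{proof}

\section{Entropic consistency}

\subsection{Preliminary on the local Gibbs measure}

\begin{lemma}\label{lem:fluct}
Let $\nu$ be a probability on $\sX_N$ with $g(\eta_x+1)\nu(\eta+e_x)\le C\nu(\eta)$ for all $x,\eta$, and let $H=H(\nu|\vartheta_s)$. Then each $\eta_x$ has bounded moments of every order. Let $v_x(\eta_x)$ and $v'_x(\eta_x)$ be centred under $\vartheta_s$ and bounded by $C(1+\eta_x)$. For any matrix $\sT$,
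\begin{gather*}
\|\nu[v]\|\le C\sqrt H,\qquad\|\nu-\vartheta_s\|_{\Lip^*}\le C\sqrt{H/N^d},\qquad\nu[\|\sT v\|^2]\le C(|\sT|_2^2+|\sT|_\infty^2H),\\
\big|(\nu-\vartheta_s)[\la\sT v,v'\ra]\big|\le C(|\sT|_2\sqrt H+|\sT|_\infty H).
\end{gather*}
\end{lemma}

\begin{proof}
Order the sites. Let $P_x$ be the law of $\eta_x$ given the previous sites, and $H_x=H(P_x|\pi_{f_x})$, so that $\sum_x\nu[H_x]=H$. The assumption gives $P_x(n)\le C^n/g(n)!$, whence the moment bounds. The squared Hellinger distance is at most the entropy, so by Cauchy-Schwarz
\begin{equation}\label{eq:hell}
\sum_n(1+n)^2|P_x(n)-\pi_{f_x}(n)|\le C\sqrt{H_x}.
\end{equation}
Coupling $P_x$ with $\pi_{f_x}$ maximally, site after site, gives the second estimate.

Write $v=v^0+v^1$ with $v_x^1=P_x[v_x]$. Then $\nu[\|v^1\|^2]\le CH$ by~\eqref{eq:hell}. The $v^0_x$ are martingale differences, so $\nu[\|\sT v^0\|^2]\le C|\sT|_2^2$. The first and third estimates follow. Decomposing $v'$ likewise gives
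\[
\nu[\la\sT v,v'\ra]=\sum_x\sT_{xx}\nu[v_xv_x']+O(|\sT|_2\sqrt H+|\sT|_\infty H).
\]
By~\eqref{eq:hell}, replacing $\nu$ by $\vartheta_s$ in the diagonal sum costs $O(|\sT|_2\sqrt H)$.
\end{proof}

\subsection{Proof of (H1) for the ZRP}

\begin{proposition}\label{prop:H1}
Let $\delta_0$ be small and $\cA^k\in\cK_t$. The quantity $\ln\|F_t^{\cA^k}\|_{L^{3/2}(\Omega,\vartheta_t)}$ is at most $CS_2$ if $|k|=1$ and $p$ is as in Theorem~\ref{thm:sym}. It is at most $CS_1$ if $k=0$, for any $p$.
\end{proposition}

\begin{proof}
Take $\iota=2$ in the first case and $\iota=1$ in the second. Extend $F=F_s^{\cA^k}$ by zero outside $\Omega$. For $q=q(s)\in[\frac32,2]$, let $\nu=F^q\vartheta_s/\vartheta_s[F^q]$ and $H=H(\nu|\vartheta_s)$. The intensity of $\nu$ is $\varphi v$ with $v=1_{\Omega_1}(\lambda/\varphi)^q$. For $\varrho$ in a compact subset of $(0,\infty)$ one has $q(\varrho^{q-1}-1)-(q-1)(\varrho^q-1)\le-c(\varrho^q-1)^2$. Apply this to $\varrho=F(\eta^{xy})/F(\eta)$, and use~\eqref{eq:cons} with $\Phi=F^q$. This gives
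\[
\dds\frac{\ln\vartheta_s[F^q]}q\le\frac{q'}{q^2}H-c\,\nu^1[\|\nabla v\|^2]+\frac{q-1}q\,\nu\big[\la(1-|k|)j+k*j+r,\,v-1\ra\big].
\]
Let $\bar g_x=g(\eta_x)/\varphi_x-1$. By~\eqref{eq:ibp} and Lemma~\ref{lem:fluct},
\[
\nu[\la r,v-1\ra]=\la r,\nu[\bar g]\ra\le C\beta_ss^{-3/4}(H+N^{d-2\iota}).
\]
Convolution by a probability $k\le(N\ell_s)^{-d}$ has squared Hilbert-Schmidt norm at most $\ell_s^{-d}$, and $N^dk(0)\le\ell_s^{-d}$. So, for the same reasons,
\[
\nu[\la k*j,v-1\ra]=\nu[\la k*j,\bar g\ra]+O(\beta_s\ell_s^{-d})\le C\beta_s(H+\ell_s^{-d}).
\]
If $k=0$, this bound with the uniform kernel applies to the spatial mean $\bar j$ of $j$. The remainder satisfies
\[
\nu[\la j-\bar j,v-1\ra]\le\nu\big[\||\Delta|^{-1/2}j\|^2\big]^{1/2}\nu^1[\|\nabla v\|^2]^{1/2}\le C\beta_s(S_1+H)^{1/2}\nu^1[\|\nabla v\|^2]^{1/2}.
\]
In both cases the derivative is at most $\big(q'/q^2+C_1\beta_s(1+s^{-3/4})\big)H+C\beta_s(\ell_s^{-d}+s^{-3/4})S_\iota$. Take $q(t_0)=2$ and $q'=-4C_1\beta_s(1+s^{-3/4})$. By~\eqref{eq:window}, $q\ge\frac32$ throughout. Integrating from $F_{t_0}=1_\Omega$ concludes the proof.
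\end{proof}

\section{The response estimate}

\subsection{The error estimate}

Until Section~\ref{sec:proofs}, $p$ is as in Theorem~\ref{thm:sym}. Put $\sR_N=N^d\epsilon(N)^2\ge cS_2$.

\begin{proposition}\label{prop:H2}
If $\ell_0$ and $\delta_0$ are small and $N$ is large, then {\bf (H2)} holds with $\sR=C\sR_N$.
\end{proposition}

We fix a tilt as in {\bf (H2)}; the symbols $k,m,\lambda,u$ refer to the tilted dynamics. For a symmetric convolution operator $\sK$ that vanishes on constants, let
\begin{equation}\label{eq:J}
\cJ_s(\sK)=\nu_s\Big[\sum_x\tilde g_x(\eta_x)\frac{(\sK u)_x}{u_x}(\eta-e_x)\Big]=\nu_s^1[\la\lambda\kappa,\sK u\ra],\qquad\Sigma(\sK)=\sum_{\xi\ne0}\frac{|\hat\sK(\xi)|^2}{|\xi|^4},
\end{equation}
where $\hat\sK$ is the symbol. We have to bound $\int\cJ_s(\sK_s^*)\dd s$, where $\sK_s^*v=k_s^**v-v$.

\subsection{Structure of the proof}

There are five steps; the last three concern only $d\geq5$.
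\begin{enumerate}
\item Estimate at a fixed time.
\item Integration in time.
\item Separation of the microscopic frequencies.
\item Homogenisation of the microscopic frequencies.
\item Synthesis of the errors.
\end{enumerate}

\subsection{Step 1. Estimate at a fixed time}

Let $\sK$ be the difference of two symmetric probability kernels, with $|\hat\sK(\xi)|\le C\min(1,\ell^2|\xi|^2)$. With $H_s=H(\nu_s|\vartheta_s)$, we claim that
\begin{equation}\label{eq:static}
|\cJ_s(\sK)|\le C\beta_s\Big[\big((\Sigma(\sK)S_2)^{1/4}+\ell^2\sqrt{H_s}\big)\sqrt{\cD_s}+\ell\,\cI_s+1+H_s\Big].
\end{equation}
For $\eta_y\ge1$ define the vector $W^y=(\sK u/u_y)(\eta-e_y)$, whose entries sum to zero. The first integrand in~\eqref{eq:J} is $\sum_x\tilde g_xW_x^x=O(\beta_sN^d)$. By Chebyshev's inequality and Lemma~\ref{lem:fluct}, the event $|\eta|\le\frac12\sum_xf_{s,x}$ has probability at most $CN^{-d}(1+H_s)$. It accounts for the last two terms of~\eqref{eq:static}. Outside this event $\eta_y/|\eta|\le CN^{-d}g(\eta_y)$, and we write
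\begin{equation}\label{eq:split}
\sum_x\tilde g_xW_x^x=\sum_y\frac{\eta_y}{|\eta|}\la\tilde g-\beta_s,W^y\ra+\sum_{x\ne y}\frac{\eta_y}{|\eta|}\tilde g_x\,(W_x^x-W_x^y).
\end{equation}

In the first sum, $|\la\tilde g-\beta_s,W^y\ra|\le2\|\sK\Delta^{-1}(\tilde g-\beta_s)\|\,\|\Delta u(\eta-e_y)\|$. Apply Cauchy-Schwarz for the measure $\nu_s(\eta)\eta_y/|\eta|$, then Lemma~\ref{lem:fluct} to the first factor and~\eqref{eq:reg} to the second. The contribution is at most $C\beta_s(\Sigma(\sK)^{1/2}+\ell^2\sqrt{H_s})\sqrt{\cD_s}$. This suffices because $\Sigma(\sK)\le CS_2$.

In the second sum put $\zeta=\eta-e_x-e_y$, and let $U(\zeta)$ be the matrix with entries $U_{zz'}=u_z(\zeta+e_{z'})$. Then $W_x^x=(\sK U)_{xy}/U_{xy}$ and $W_x^y=(\sK U)_{xx}/U_{yx}$, while $U_{xy}/U_{yx}=u_x(\zeta)/u_y(\zeta)$. Using~\eqref{eq:reg} twice, the contribution is at most
\begin{equation}\label{eq:second}
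C\beta_sN^{-d}\sum_{x,y}\nu_s^2\Big[|(\sK U)_{xy}-(\sK U)_{xx}|+|u_x-u_y|\,|(\sK U)_{xy}|\Big].
\end{equation}
We have $N^{-d}\sum_{x,y}|u_x-u_y|^2\le C\|\nabla u\|^2$. By~\eqref{eq:reg} and $|\eta|\le MN^d$, we also have
\[
N^{-d}\nu_s^2\big[|\sK U|_2^2\big]\le C\nu_s^1[\|\sK u\|^2]\le C\ell^2\cI_s .
\]
So the product in~\eqref{eq:second} contributes at most $C\beta_s\ell\,\cI_s$.

The difference in~\eqref{eq:second} is unchanged if we remove the mean of each row of $\sK U$. This replaces $\sK U$ by
\[
B=\big(\sK|\Delta|^{-1/2}\big)\big(|\Delta|^{1/2}U|\Delta|^{1/2}\big)|\Delta|^{-1/2}.
\]
H\"older's inequality for Schatten norms, with exponents $4,2,4$, gives
\[
N^{-d}\sum_{x,y}|B_{xy}-B_{xx}|\le|B|_2+|B|_1\le2|B|_1\le C\,\Sigma(\sK)^{1/4}\,\big||\Delta|^{1/2}U|\Delta|^{1/2}\big|_2\,S_2^{1/4}.
\]
Finally $\nu_s^2\big[||\Delta|^{1/2}U|\Delta|^{1/2}|_2^2\big]\le C\nu_s^1[\Gamma(u)]\le C\cD_s$ by~\eqref{eq:reg}. This proves~\eqref{eq:static}.

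\subsection{Step 2. Integration in time}

Suppose that $\sK_s$ is as in Step 1 with $\ell=\ell_s$. Since $\int\beta_s^2\ell_s^4\varpi_s^{-1}\dd s\le C\ell_0^4$, Lemma~\ref{lem:energy} and~\eqref{eq:window} give
\begin{equation}\label{eq:int}
\Big|\int_{t_0}^t\cJ_s(\sK_s)\dd s\Big|\le C\sqrt{\mathsf V\cH}+C(\ell_0+\delta_0)(1+\cH+\bar H),\qquad\mathsf V=\int_{t_0}^t\frac{\beta_s^2}{\varpi_s}\sqrt{\Sigma(\sK_s)S_2}\dd s .
\end{equation}
We choose $\ell_0$ and $\delta_0$ so that $C(\ell_0+\delta_0)\le\alpha/36$.

The estimate applies to $\sK_s^*$, and $\Sigma(\sK^*_s)\le C\sum_{\xi\ne0}\min(\ell_s^4,|\xi|^{-4})$. For $d\le3$ this is at most $C\ell_s^{4-d}$, so $\mathsf V\le C$. In any dimension $\sK_s^*=0$ when $t-s\le N^{-4d}$, so $\mathsf V\le CS_2\ln N$. Young's inequality now proves Proposition~\ref{prop:H2} for $d\le4$. It remains to remove the factor $\ln N$ for $d\ge5$. The constants in the new estimates below may depend on $\ell_0$.

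\subsection{Step 3. Separation of the microscopic frequencies}

Take a smooth $\omega\ge0$ supported in $[\frac12,2]$ with $\sum_{i\in\Z}\omega(2^{-i}\cdot)=1$ on $(0,\infty)$. Put $\omega_i(s)=\omega(2^{-i}N^2(t-s))$, and let $\mathsf I$ be the set of $i$ with $N^{2-4d}\le2^i\le N^2\varpi_{t_0}/4$. For $i\in\mathsf I$ define
\[
\Lambda_i=\min(2^{|i|},N^22^{-i}),\qquad L_i=\big\lceil e^{c_2\sqrt{\ln\Lambda_i}}\big\rceil,\qquad\mathsf P_i=(1+\hat\Delta/2)^{L_i^2},
\]
where $c_2>0$ is fixed in Step 4. For each $c>0$, the sum $\sum_ie^{-c\sqrt{\ln\Lambda_i}}$ is bounded uniformly in $N$. Write
\[
\sK_s^*=\sK_s+\sum_{i\in\mathsf I}\omega_i(s)(\mathsf P_i-1).
\]
For large $N$, the operator $\sK_s$ is as in Step 1, with $\ell=\max(\ell_s,N^{-1/2})$ on the supports of the $\omega_i$ and $\ell=\ell_s$ elsewhere. This adds only $O(N^{-2}\ln N)$ to $\int\beta_s^2\ell^4\varpi_s^{-1}\dd s$, so~\eqref{eq:int} still holds.

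If a probability kernel $k'$ is bounded by $CL^{-d}$ with $1\le L\le N$, splitting at $|\xi|=N/L$ and using Parseval's identity gives $\sum_{\xi\neq0}|\hat k'(\xi)|^2|\xi|^{-4}\le C(N/L)^{d-4}$. Therefore
\[
\sqrt{\Sigma(\sK_s)}\le CN^{\frac d2-2}\Big[\sum_{i\in\mathsf I}\omega_i\big((1+N\ell_s)^{-1/2}+L_i^{-1/2}\big)+\Big(1-\sum_{i\in\mathsf I}\omega_i\Big)1_{t-s\ge N^{-4d}}\Big].
\]
The last term vanishes unless $t-s\in[N^{-4d},2N^{-4d}]$ or $t-s\ge\varpi_{t_0}/8$. So the bracket has a bounded integral against $\beta_s^2\varpi_s^{-1}\dd s$, and $\mathsf V\le CN^{d-4}$.

\subsection{Step 4. Homogenisation of the microscopic frequencies}

Fix $i\in\mathsf I$ and write $\tau=2^i$, $\Lambda=\Lambda_i$, $L=L_i$ and $\mathsf h=N^{d/2-2}\sqrt\cH$. We show that
\begin{equation}\label{eq:high}
\Big|\int\omega_i\,\cJ_s(\mathsf P_i-1)\dd s\Big|\le Ce^{-c\sqrt{\ln\Lambda}}\,\mathsf h+CN^{-1}\sqrt{\bar H\cH}.
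\end{equation}
For a field $Y$, with suprema over the support of $\omega_i$, set
\[
[Y]=\int\omega_i\,\nu_s^1[\la Y,\hat\Delta u\ra]\dd s,\qquad\cN_0(Y)^2=\sup_s\frac{\nu_s^1[\|Y\|^2]}{N^d},\qquad\cN_1(Y)^2=\sup_s\frac{\nu_s^1[\|\nabla Y\|^2]}{N^{d+2}} .
\]
Then $\cN_1\le2\cN_0$, and Lemma~\ref{lem:energy} with Cauchy-Schwarz gives
\begin{equation}\label{eq:pair}
|[Y]|\le C\mathsf h\min\{\cN_0(Y),\sqrt\tau\,\cN_1(Y)\},\qquad\cN_1(\lambda)\le C/N .
\end{equation}
We have $\mathsf P_i-1=\mathsf G\hat\Delta$, where $\mathsf G=\frac12\sum_{0\le n<L^2}(1+\hat\Delta/2)^n$ has mass and range $O(L^2)$. By~\eqref{eq:J}, the integral in~\eqref{eq:high} equals $[\mathsf G(\lambda\kappa)]$. It is at most $C\mathsf hL^2\min(1,\sqrt\tau)$, which settles the cases where $\tau\le1$ or $\Lambda$ is bounded.

Now let $\tau>1$ and let $\Lambda$ be large. Note that $\Lambda\le\min(\tau,N,N^2/\tau)$. Put $\var=\Lambda^{-c_1}$, and call a quantity \emph{negligible} if it is $O(\var^{-C}\Lambda^{-1/8})$. The exponents $C$ below do not depend on $c_1$ or $c_2$. We fix $c_1\in(0,1)$ so that negligible quantities are $O(\Lambda^{-1/16})$.

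Pick $s_*$ in the support of $\omega_i$, let $\phi=\mathsf G\kappa_{s_*}$, and let $w$ be the bounded solution on $\sX_N$ of
\[
(\var-\hat\cL_N-a\hat\Delta)w=\phi .
\]
Theorem~\ref{thm:corr} applies to $\phi/(CL^2)$. Let $w^{(x)}$ be the solution obtained when every function $\kappa_{s_*,y}(\cdot)$ is replaced by $\kappa_{s_*,x}(\cdot)$. By~\eqref{eq:rep} and H\"older continuity, $|w_x-w_x^{(x)}|\le\var^{-C}N^{-1/2}$. Let $\phi_x^\circ$ be the mean of $\var w_x^{(x)}$ under the homogeneous equilibrium with density $f_{s_*,x}$. The laws $\pi_\rho$ and $\pi_{\rho'}$ can be coupled at cost $C|\rho-\rho'|$. So, by Theorem~\ref{thm:corr}(i), $\phi^\circ$ is $\frac12$-H\"older in $x/N$ with constant $\var^{-C}$. Let $\bar\phi$ be its moving average over boxes of side $N\Lambda^{-1/4}$. Then $\sup|\bar\phi-\phi^\circ|$ and $\sqrt\tau\,\cN_1(\bar\phi)$ are negligible. We decompose
\[
\mathsf G(\lambda\kappa)=\big(\mathsf G(\lambda\kappa)-\lambda\phi\big)+\lambda\bar\phi+\lambda(\var w-\bar\phi)+\lambda(\phi-\var w)=:Y_1+Y_2+Y_3+Y_4 .
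\]

\smallskip\noindent\emph{The terms $Y_1$ and $Y_2$.} By $\cN_1(\lambda)\le C/N$ and the H\"older continuity of $\kappa$ in time, $\cN_0(Y_1)$ and $\sqrt\tau\,\cN_1(Y_2)$ are negligible. Hence so are $[Y_1]/\mathsf h$ and $[Y_2]/\mathsf h$.

\smallskip\noindent\emph{The term $Y_3$.} Let $\Theta=N^{-d}\|\var w-\bar\phi\|^2$. In the $x$-th term of $\vartheta_s[\Theta]$, replace $w$ by $w^{(x)}$, $\bar\phi$ by $\phi^\circ$, and $\vartheta_s$ by the homogeneous equilibrium with density $f_{s_*,x}$. By the coupling just used, the error is negligible. The resulting term is a variance, bounded by Theorem~\ref{thm:corr}(ii). Moreover $[\Theta]_{\Lip}\le\var^{-C}$, so Lemma~\ref{lem:fluct} and Young's inequality give
\[
\nu_s[\Theta]\le\vartheta_s[\Theta]+\var^{-C}\sqrt{\bar H/N^d}\le CL^4e^{-c\sqrt{c_1\ln\Lambda}}+C\Lambda^{-1/16}+\Lambda\bar H/N^d .
\]
We fix $c_2$ so small that the first term is $O(e^{-c'\sqrt{\ln\Lambda}})$ for some $c'>0$. By~\eqref{eq:pair}, $[Y_3]$ obeys the bound~\eqref{eq:high}.

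\smallskip\noindent\emph{The term $Y_4$.} By~\eqref{eq:fwd} and the product rule, $N^{-2}(\partial_s-\cA^m-a\Delta)(\lambda w)=Y_4+E$, where
\begin{align*}
E_x={}&N^{-2}w_x\mathsf e_x-a_x\sum_zp(z)(\lambda_{x+z}-\lambda_x)(w_{x+z}-w_x)\\
&-\lambda_x\sum_{y,z}p(z)g(\eta_y)\Big(\frac{\lambda_{y+z}}{\lambda_y}(\eta^{yx})-1\Big)\big(w_x(\eta^{y,y+z})-w_x(\eta)\big)\\
&-N^{-2}\sum_{y\ne y'}k(y-y')g(\eta_y)\kappa_{y'}\frac{m(\eta^{yy'}+e_x)}{m(\eta)}\big(w_x(\eta^{yy'})-w_x(\eta)\big).
\end{align*}
We estimate the four terms in $\cN_0$ with Theorem~\ref{thm:corr}(i) and the moment bounds of Lemma~\ref{lem:fluct}. The first and the last are at most $\var^{-C}N^{-2}\sup_s\ell_s^{-d}\le C\var^{-C}N^{-1}$. The second is at most $C\var^{-C}N^{-1}$ by~\eqref{eq:pair}. For the third, let $\mathsf d_y=\sum_zp(z)|\lambda_{y+z}-\lambda_y|\le C$. A change of variables and Cauchy-Schwarz give
\[
\nu_s^1\big[g(\eta_y)^2\mathsf d_y(\eta^{yx})^2\big]\le C\nu_s^1\big[g(\eta_x)g(\eta_y+1)\mathsf d_y^2\big]\le C\nu_s^1[\mathsf d_y^2]^{1/2}.
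\]
The average over $y$ of the right-hand side is $O(1/N)$, so the third term is $O(\var^{-C}N^{-1/2})$. Thus $\cN_0(E)$ is negligible.

By~\eqref{eq:dual} and~\eqref{eq:bwd},
\[
\dds\nu_s^1[\la\lambda w,\hat\Delta u\ra]=N^2\nu_s^1[\la Y_4+E,\hat\Delta u\ra]-\nu_s^1\big[\la\hat\Delta(\lambda w),\tilde a(k*u-|k|u)\ra\big].
\]
Multiply by $N^{-2}\omega_i$ and integrate by parts. Since $|\omega_i'|\le CN^2/\tau$ and $\|k*u-|k|u\|\le C\|\nabla u\|$, Lemma~\ref{lem:energy} gives
\[
|[Y_4+E]|\le C\big(\tau^{-1}+\sqrt\tau/N\big)\,\cN_0(\lambda w)\,\mathsf h .
\]
So $[Y_4]/\mathsf h$ is negligible, and~\eqref{eq:high} follows.

\subsection{Step 5. Synthesis of the errors}

The set $\mathsf I$ has $O(\ln N)$ elements. Summing~\eqref{eq:high} and adding Step 3, we find
\[
\Big|\int_{t_0}^t\cJ_s(\sK_s^*)\dd s\Big|\le C\sqrt{N^{d-4}\cH}+\Big(\frac\alpha{36}+\frac{C\ln N}N\Big)(1+\cH+\bar H).
\]
Young's inequality completes the proof of Proposition~\ref{prop:H2}.\qed

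\subsection{Proof of Theorems~\ref{thm:sym} and~\ref{thm:cen}}\label{sec:proofs}

Let $I$ be one of the intervals of Section~\ref{sec:aux}. Let $\bar\mu_t$ be the law on $\sX_N$ of the ZRP started from $\vartheta_{t_0}$ at time $t_0$, and $F_t=\bar\mu_t/\vartheta_t$. The case $k=0$ of Lemma~\ref{lem:sup} and $F_t(0)\le1/\vartheta_t(0)$ give $F_t(\eta)\le C^{N^d+|\eta|}$, with $C$ independent of $M$. The mass is conserved and $\pi_\rho$ has all exponential moments. So we can fix $M$ such that $\bar\mu_t[1_{\Omega^c}\max(F_t,1)]\le1$.

On $\Omega$ we apply Theorem~\ref{thm:abs} to $\cL_N=\cA^0$, using Propositions~\ref{prop:H1} and~\ref{prop:H2}. We obtain
\begin{equation}\label{eq:renyi}
\ln\bar\mu_t[F_t^\alpha]\le CN^d\epsilon(N)^2,\qquad t\in I .
\end{equation}
For bounded $N$ this follows from the pointwise bound on $F_t$. In the setting of Theorem~\ref{thm:cen}, it holds with $\alpha=\frac12$ by the case $k=0$ of Proposition~\ref{prop:H1}.

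Relative entropy decreases along a Markov semigroup. With~\eqref{eq:ent} and~\eqref{eq:renyi}, this gives for $t\in I$
\[
H(\mu_t^N|\vartheta_t)=H(\mu_t^N|\bar\mu_t)+\mu_t^N[\ln F_t]\le(1+\alpha^{-1})H(\mu_{t_0}^N|\vartheta_{t_0})+CN^d\epsilon(N)^2 .
\]
Iterating over the finitely many intervals proves~\eqref{eq:mainH}. If $\mu_0^N=\vartheta_0$, the intensity of $\mu_t^N$ is at most $\varphi_+$ at all times, by the maximum principle for~\eqref{eq:fwd}. Then Lemma~\ref{lem:fluct} and~\eqref{eq:mainH} give~\eqref{eq:mainW}. The general case follows from the contraction~\eqref{eq:walk} and the triangle inequality.\qed

\section{Optimality of the rates}

We prove Theorem~\ref{thm:low}, writing $\mu_t=\mu_t^N$. Since $g$ is not linear, $\sigma$ is not linear, so the zeros of $\sigma''$ are isolated. Since $f_0$ is not constant, $\mathtt A:\nabla^2\sigma(f_0)\neq0$ on some ball, and $f_0$ is not constant on that ball. After reducing $T$, there is thus a smooth $\phi\not\equiv0$ on whose support $\sigma''(f_t)\partial_tf_t$ has one sign and is bounded away from zero for $t\le T$. We may also assume that $[0,T]$ lies in the first interval $I$.

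Let $\sQ$ be a symmetric matrix, $\bar\eta=\eta-f_t$ and $Q=\la\bar\eta,\sQ\bar\eta\ra$. With $\mathsf c=\Delta(\operatorname{diag}\sQ)-2\operatorname{diag}(\Delta\sQ)$ and $g=(g(\eta_x))_x$, a direct computation gives
\begin{equation}\label{eq:LQ}
(\partial_t+\cL_N)Q=2\la\Delta\sQ\bar\eta,g-\varphi\ra+2\la\sQ r,\bar\eta\ra+\la\mathsf c,g\ra .
\end{equation}
The third cumulant of $\pi_\rho$ is $\chi\chi'$. So~\eqref{eq:h} with $G=(n-\rho)^2$ yields $2\vartheta_t[j_x\bar\eta_x]=b_x(1-\chi'(f_x))$, and $1-\chi'=\sigma\sigma''/\sigma'^2$. By~\eqref{eq:cons} with $k=0$,
\[
(\mu_T-\vartheta_T)[Q]-\int_0^T(\mu_t-\vartheta_t)[(\partial_t+\cL_N)Q]\dd t=\int_0^T\sum_x\sQ_{xx}\Big(b_x\frac{\sigma\sigma''}{\sigma'^2}(f_x)+r_x\Big)\dd t .
\]
Suppose that the diagonal of $\sQ$ is non-negative and supported in the support of $\phi$. By~\eqref{eq:r}, for large $N$,
\begin{equation}\label{eq:low}
c\operatorname{tr}\sQ\le\big|(\mu_T-\vartheta_T)[Q]\big|+\int_0^T\big|(\mu_t-\vartheta_t)[(\partial_t+\cL_N)Q]\big|\dd t ,
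\end{equation}
where constants may now depend on $T$ and $\phi$.

\subsection{The entropy}

Take $\sQ=\phi(1-\Delta)^{-2}\phi$, where $\phi$ acts by multiplication by $\phi(x/N)$. Then $\operatorname{tr}\sQ\asymp S_2$. The operator $\Delta\phi(1-\Delta)^{-1}$ is bounded, by the discrete product rule. Hence $\sQ$ and $\Delta\sQ$ have bounded operator norms, and Hilbert-Schmidt norms $O(\sqrt{S_2})$. Also $\|\Delta(\operatorname{diag}\sQ)\|\le CN^{-d/2}S_2$, so $\|\mathsf c\|\le C\sqrt{S_2}$. Finally $\int_0^T\|r\|\dd t\le C\sqrt{S_2}$ by~\eqref{eq:r}. With $H=\sup_{t\le T}H(\mu_t|\vartheta_t)$, Lemma~\ref{lem:fluct} and~\eqref{eq:LQ} turn~\eqref{eq:low} into $cS_2\le\sqrt{S_2H}+H$. Thus $H\ge cS_2$, as claimed.

\subsection{The Monge-Kantorovich distance}

Let $d\le3$ and $\mathsf w=N^{d/2}\sup_{t\le T}\|\mu_t-\vartheta_t\|_{\Lip^*}$. Take $\sQ=N^{-d}\phi\otimes\phi$, so that $\operatorname{tr}\sQ\asymp1$ and $|\mathsf c_x|\le CN^{-d}$. Then $Q=X^2$ and the first term of~\eqref{eq:LQ} is $2XY$, where $X=N^{-d/2}\la\phi,\bar\eta\ra$ and $Y=N^{-d/2}\la\Delta\phi,g-\varphi\ra$. These variables have bounded moments of every order under $\vartheta_t$. The same holds under $\mu_t$, by~\eqref{eq:renyi} and H\"older's inequality. Under an optimal coupling of the two laws, the two copies of $X$, and those of $Y$, differ by $O(\mathsf w)$ in $L^1$. By interpolation with $L^4$, they differ by $O(\mathsf w^{1/3})$ in $L^2$. So~\eqref{eq:low} gives $c\le\mathsf w^{1/3}+\mathsf w$, and $\mathsf w\ge c$.

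Let now $d\geq4$. Choose $\Phi$ with $D_x\Phi=N^{-d}j_{0,x}(\eta_x)$, so that $[\Phi]_{\Lip}\le C$, and let $t=\delta N^{-2}$. By~\eqref{eq:cons},
\[
(\mu_t-\vartheta_t)[\Phi]=\int_0^t\vartheta_s\big[\la j_s+r_s,De^{(t-s)\cL_N}\Phi\ra\big]\dd s .
\]
Use~\eqref{eq:walk} with the ZRP started from $\vartheta_s$, for which the mean of $g(\eta_y)$ never exceeds $\varphi_+$. The probability that the walk or $\eta_x$ jumps within time $t$ is $O(\delta)$. Hence
\[
(\mu_t-\vartheta_t)[\Phi]=t\Big(N^{-d}\sum_x\vartheta_0[j_{0,x}^2]+O(\delta)+o(1)\Big).
\]
The average is bounded below, because $\partial_tf|_{t=0}\not\equiv0$ and because $h_\rho\equiv1$ would make $g$ linear, by~\eqref{eq:h}. A small fixed $\delta$ gives the lower bound $cN^{-2}$.\qed

\appendix
\section{A quantitative ergodic estimate}

Here $p$ is symmetric with finite range. Let $(\eta^\tau,X_\tau)$ be the process of~\eqref{eq:walk} without the factor $N^2$. For a bounded field $\phi$, the bounded solution of $(\var-\hat\cL_N-a\hat\Delta)w=\phi$ is
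\begin{equation}\label{eq:rep}
w_x(\eta)=\int_0^\infty e^{-\var\tau}\,\mathbb E_{\eta,x}[\phi_{X_\tau}(\eta^\tau)]\dd\tau .
\end{equation}

\begin{theorem}\label{thm:corr}
Let $1/N\le\var\le1/2$. Assume that $|\phi_x|\le1$ and that $\phi_x$ depends only on the sites within distance $\var^{-1/8}$ of $x$.
\begin{enumerate}
\item[(i)] $|w_x|\le\var^{-1}$ and $|D_yw_x|\le C\var^{-1}e^{-c\var|x-y|}$.
\item[(ii)] If each $\phi_x$ is the translate of $\phi_0$ by $x$, then the variance of $\var w_x$ under $\vartheta^N_\rho$ is at most $Ce^{-c\sqrt{\ln(1/\var)}}$, uniformly for constant $\rho\in[\min f_0,\max f_0]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Couple the processes started from $\eta$ and $\eta+e_y$ by the standard coupling. They differ by one particle, which jumps at rate at most $a^*$. The walks can be kept together, and the integrands in~\eqref{eq:rep} agree, until this particle comes within distance $\var^{-1/8}$ of the walk. This requires at least $c(|x-y|-\var^{-1/8})$ jumps of the particle or the walk. The probability that they occur before an independent exponential time of rate $\var$ is at most $Ce^{-c\var|x-y|}$.

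(ii) We may assume that $\var$ is small. Identify translation covariant fields with their value at $x=0$. In the rest of the proof, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\vartheta_\rho^N)$. On this space $\hat\cL_N$ and $\hat\Delta$ are commuting non-positive self-adjoint operators. Let $\cR=(\var-\hat\cL_N-a^*\hat\Delta)^{-1}$ and $\cT=(a_0-a^*)\hat\Delta\cR$.

\smallskip\noindent\emph{Contraction.} For $v=\cR G$,
\[
\|G\|^2\ge\|a^*\hat\Delta v\|^2+2a^*(\hat\cL_Nv,\hat\Delta v),\qquad\|\cT G\|^2\le\|a^*\hat\Delta v\|^2-a^*(a_0\hat\Delta v,\hat\Delta v).
\]
Lemma~\ref{lem:coer} gives $(a_0\hat\Delta v,\hat\Delta v)+2(\hat\cL_Nv,\hat\Delta v)\ge c\|\hat\Delta v\|^2$. So $\|G\|^2-\|\cT G\|^2\ge c\|\cT G\|^2$. Hence $\|\cT\|\le1-c$, and $w=\cR\sum_{n\ge0}\cT^n\phi$.

\smallskip\noindent\emph{Localisation of the semigroup.} Let $E_R$ be the conditional expectation given the sites of the box $\{|y|_\infty\le R\}$. Say that $G$ has \emph{width} $R$ if $E_RG=G$. We claim that, for $G$ of width $R_1\geq1$,
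\begin{equation}\label{eq:loc}
\|(1-E_{2R_1})e^{\tau\hat\cL_N}G\|^2\le C\sqrt\tau\,R_1^{-1}\|G\|^2 .
\end{equation}
Let $v=e^{\tau\hat\cL_N}G$. The Dirichlet form is $\mathcal E(v,v')=\frac{\sigma(\rho)}2\sum_{y,y'}p(y'-y)(\partial v,\partial v')$, where $\partial=D_{y'}-D_y$. Bonds that do not cross the boundary of the box contribute non-negatively to $\mathcal E(v,v-E_Rv)$. If $y$ is inside and $y'$ outside, then $\partial(v-E_Rv)=(1-E_R)\partial v+E_RD_{y'}v$, so
\[
(\partial v,\partial(v-E_Rv))\ge-\|\partial v\|\,\|E_RD_{y'}v\| .
\]
Now $E_RD_{y'}v=E_R[(g(\eta_{y'})/\sigma(\rho)-1)v]$. By Bessel's inequality, the sum of $\|E_RD_{y'}v\|^2$ over the crossing bonds is at most $C\|(E_{R+R_p}-E_R)v\|^2$, where $R_p$ is the range of $p$. Summing over $R$ and using Cauchy-Schwarz,
\[
\frac{\rm d}{{\rm d}\tau}\sum_{R_1\le R\le2R_1}\|v-E_Rv\|^2\le C\|v\|\,\mathcal E(v,v)^{1/2}.
\]
Since $\int_0^\infty\mathcal E(v,v)\dd\tau\le\|G\|^2$, this proves~\eqref{eq:loc}.

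\smallskip\noindent\emph{Localisation of $\cT$.} Put $\delta=e^{-\sqrt{\ln(1/\var)}}$. Let $G$ have width $R\in[1,\var^{-1/4}]$, with $\|G\|\le1$. We claim that $\cT G$ is within $C\delta$ of a function of width $R\delta^{-8}$. As $\cT1=0$, we may assume that $G$ is centred. Write
\[
\hat\Delta\cR G=\int_0^\infty e^{-\var\tau}e^{\tau\hat\cL_N}G_\tau\dd\tau,\qquad G_\tau=\hat\Delta e^{\tau a^*\hat\Delta}G .
\]
The function $G$ is orthogonal to its translates by more than $2R$. Bounding the kernels of $\hat\Delta^2e^{2\tau a^*\hat\Delta}$ and $e^{2\tau a^*\hat\Delta}$ by their Fourier series, we get
\begin{equation}\label{eq:heat}
\|G_\tau\|\le\frac{C\min(1,(R^2/\tau)^{d/4})}{1+\tau},\qquad\|e^{\tau a^*\hat\Delta}G\|^2\le CR^d(\tau^{-d/2}+N^{-d}).
\end{equation}
So the times $\tau\ge\tau_1=R^2\delta^{-4}$ contribute $O(\delta)$ to the integral. For $\tau\le\tau_1$ and $R_1=R\delta^{-7}$, the exponential tails of the random walk give $\|(1-E_{R_1})G_\tau\|\le Ce^{-c/\delta}$. By~\eqref{eq:loc}, the integral over $[0,\tau_1]$ is then within $C\tau_1e^{-c/\delta}+C\delta^{5/2}\ln\tau_1$ of a function of width $2R_1$. This error is $O(\delta)$ because $\ln\tau_1\le C\ln^2(1/\delta)$. Multiplication by $a_0-a^*$ preserves widths, and the claim follows.

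\smallskip\noindent\emph{Conclusion.} Let $n_*=\sqrt{\ln(1/\var)}/64$. By induction, for $n\le n_*$ the function $\cT^n\phi$ is within $Cn\delta$ of a function of norm at most one and width $\var^{-1/8}\delta^{-8n}\le\var^{-1/4}$. By the second bound in~\eqref{eq:heat}, the contraction $\var\cR$ maps such a function to within $C\var^{c}$ of its mean. Summing the series, $\var w$ is within $C(n_*^2\delta+(1+n_*)\var^c+(1-c)^{n_*})$ of a constant. This proves (ii).
\end{proof}

\end{document}
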